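\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\title{Relative compactified Jacobians on Enriques surfaces via Abel maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sacc\`a's theorem on the canonical bundle, holomorphic forms, fundamental group and second Betti number of the relative compactified Jacobian of a linear system on a general Enriques surface. The Calabi--Yau property and the fundamental group are obtained without examining any singular fiber.
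\end{abstract}

\maketitle

\section*{Introduction}

Relative compactified Jacobians of linear systems on K3 surfaces are basic examples of hyperk\"ahler manifolds. Sacc\`a \cite{Sac} discovered that on an Enriques surface $T$ the same construction yields odd-dimensional Calabi--Yau manifolds, and she determined their first topological invariants. This paper gives a short proof of her theorem.

As in \cite{Sac}, we call $T$ \emph{general} if the N\'eron--Severi group of its K3 cover is pulled back from $T$. We call a polarization \emph{generic} if it admits no strictly semistable sheaf with the given invariants.

\begin{thmintro}
Let $T$ be a general Enriques surface and $|C|$ a linear system of genus $g\ge2$ on $T$. Let $d\neq g-1$ be an integer, put $\chi=d-g+1$, and suppose that the divisibility of $C$ in $\NS(T)$ is prime to $2\chi$. For a generic polarization $H$, consider the moduli space of $H$-semistable sheaves with Fitting support in $|C|$ and Euler characteristic $\chi$, and let $N$ be the component containing the sheaves with integral support. Then the following hold.
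\begin{enumerate}
\item $N$ is smooth of dimension $2g-1$, $\omega_N\cong\mc O_N$, and $h^{p,0}(N)=0$ for $p\neq0,2g-1$.
\item $\pi_1(N)\cong\Z/(2)$.
\item If $g\ge3$ and Assumption \ref{assumption} holds, then $b_2(N)=11$.
\item If $g=2$, the upper half of the Hodge diamond of $N$ is
\[
\begin{array}{ccccccc}
&&&1&&&\\
&&0&&0&&\\
&0&&10&&0&\\
1&&10&&10&&1
\end{array}
\]
\end{enumerate}
\end{thmintro}

Assumption \ref{assumption} says that the sheaves with non-reduced support have codimension at least two in $N$. It is made in \cite{Sac} for both (2) and (3), whereas our proof of (2) does not need it. By a later estimate of Yuan it always holds (Remark \ref{yuan}), so (3) is in fact unconditional. We keep it in the statement to show that the proof does not rely on that estimate.

The main point is to use Abel maps only over the smooth members of $|C|$, and to regard them as rational maps to $N$ from two smooth projective varieties. The first is the universal curve, which has the fundamental group of $T$. It shows that $\pi_1(N)$ has order at most two. The second is $T^{g-1}$, which appears because $g-1$ general points lie on a unique member of $|C|$. It shows that $N$ has no holomorphic forms of degree $1,\dots,g-1$. Next, the determinant line bundle attached to $[\omega_T]-[\mc O_T]$ is torsion on $N$ and non-trivial on the smooth fibers. This determines both $\pi_1(N)$ and $\omega_N$, and Serre duality disposes of the forms of higher degree. Finally, $b_2(N)$ is a Picard number, which we compute by the Shioda--Tate formula.

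These arguments replace several parts of the original proof: the moduli space on the K3 cover, Leibman's theorem, the extension of Abel maps to singular curves, the norm map, the theorems of Koll\'ar and Matsushita on higher direct images, degenerations of Hodge bundles, and mixed Hodge structures. The study of the discriminant through projective models of $T$ also becomes unnecessary, since we allow cusps as well as nodes.

We know of no proof of the theorem other than Sacc\`a's. It is applied to sheaves of positive rank in \cite{Yos,Bec}, and its method is adapted to bielliptic surfaces in \cite{Pis}. We retain the following ideas from \cite{Sac}: comparing $N$ with the universal curve by an Abel map (which she credits to her referee), testing a torsion line bundle on a smooth fiber, the count of reducible curves and of the components of their Jacobians, and the lattice argument that ends the proof of Proposition \ref{rank one}. The proof of smoothness is the known one \cite{Kim}, \cite[\S2]{Yos}. The bound on equigeneric families in Proposition \ref{codim one} is also known; see \cite{DS} and, for Enriques surfaces, \cite{CDGK}. Our use of $T^{g-1}$ is modeled on the birational map between a relative Jacobian and a Hilbert scheme of points of a K3 surface \cite[Prop.~1.3]{Bea}; a related comparison for del Pezzo surfaces is made in \cite{PSSZ}.

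\section{Preliminaries}

\subsection{Set up and notation}
We work over $\C$ and keep the hypotheses of the Theorem throughout. The group $\NS(T)$ of divisors modulo numerical equivalence $\equiv$ is an even unimodular lattice of rank $10$. We write $f\colon S\to T$ for the K3 cover, so that $f_*\mc O_S=\mc O_T\oplus\omega_T$ and $\NS(S)=f^*\NS(T)$.

Let $m$ be the divisibility of $C$. It is odd, and it divides $g-1=C^2/2$. Hence
\begin{equation}\label{gcd}
\gcd(m,d)=\gcd(m,\chi)=1.
\end{equation}
By unimodularity, the integers $M\cdot C$ with $M\in\Pic(T)$ are exactly the multiples of $m$. We write $C_t$ for the curve given by $t\in|C|$, and $U\subset|C|$ for the locus of smooth curves.

\begin{lemma}\label{split}
If a simple sheaf $F$ of pure dimension one on $T$ satisfies $F\cong F\otimes\omega_T$, then $c_1(F)\in2\NS(T)$. In particular, $\omega_T$ is non-trivial on the normalization of any integral curve whose class is not in $2\NS(T)$.
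\end{lemma}
\begin{proof}
The square of an isomorphism $F\otimes\omega_T\to F$ is a scalar, which we may rescale to $1$. Then $F$ is an $f_*\mc O_S$-module, so $F=f_*G$. Writing $c_1(G)=f^*\alpha$, we get $c_1(F)=f_*f^*\alpha=2\alpha$. For the second claim, take for $F$ the direct image of the structure sheaf of the normalization.
\end{proof}

\subsection{Sheaves on reduced curves}\label{sheaves}
Stability of a pure one-dimensional sheaf $F$ refers to the slope $\chi(F)/(H\cdot c_1(F))$. If the Fitting support of $F$ is a reduced curve, then $F$ is torsion free of rank one on that curve. We use the following result \cite[Thm.~2.3]{MRV}: on a connected reduced projective curve with planar singularities, line bundles are dense in the moduli scheme of simple torsion free sheaves of rank one. Stability of a line bundle depends only on its multidegree. Therefore the space $\overline J(C_t)$ of stable sheaves of Euler characteristic $\chi$ with reduced Fitting support $C_t$ has pure dimension $g$, and it has one irreducible component for each stable multidegree.

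\begin{lemma}\label{components}
If $C_t$ is integral, then $\overline J(C_t)$ is irreducible. If $C_t=A+A'$, where $A$ and $A'$ are smooth connected curves meeting transversally in $\delta$ points, then $\overline J(C_t)$ has $\delta$ components, distinguished by the value of $\chi(F|_A)$ on line bundles $F$.
\end{lemma}
\begin{proof}
In the first case there is one multidegree. In the second, put $c=\chi\,(H\cdot A)/(H\cdot C)$. If $c$ were an integer, a direct sum of line bundles on $A$ and $A'$ with Euler characteristics $c$ and $\chi-c$ would be strictly semistable. So $c\notin\Z$. Since $\chi(F|_A)+\chi(F|_{A'})=\chi+\delta$, a line bundle $F$ is stable exactly when $c<\chi(F|_A)<c+\delta$.
\end{proof}

\subsection{Linear systems on a general Enriques surface}\label{systems}
Self-intersections on $S$ are divisible by $4$, so neither $S$ nor $T$ contains a smooth rational curve. Thus effective divisors on $T$ are nef. The half-fibers of elliptic pencils, which we call \emph{primitive elliptic curves}, are therefore integral, and they are smooth by Lemma \ref{split}. We recall the standard facts about a non-zero effective divisor $A$ on such a surface \cite[Ch.~III--V, in particular Thm.~4.4.1]{CD}.
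\begin{itemize}
\item If $A^2>0$, then $A$ is ample and $\dim|A|=A^2/2$. If $A\cdot e=1$ for some primitive elliptic curve $e$, the base scheme of $|A|$ consists of two reduced points. Otherwise it is empty. In both cases the general member is smooth and connected.
\item If $A^2=0$, then $A\equiv ke$ for a primitive elliptic curve $e$, and $\dim|A|\le k/2$. If $k=1$, then $A$ is $e$ or the other half-fiber $e'\sim e+K_T$. If $k=2$ and $\dim|A|=1$, then $|A|$ is the base point free elliptic pencil $|2e|$.
\end{itemize}

Let $b\in\{0,2\}$ be the number of base points of $|C|\cong\P^{g-1}$, and let $X\to T$ be their blow-up. The induced linear system on $X$ is base point free, so its universal curve
\[
\gamma\colon\mc C\to|C|
\]
is a $\P^{g-2}$-bundle over $X$. Hence $\mc C$ is smooth and projective, and
\begin{equation}\label{univ}
\pi_1(\mc C)=\pi_1(T)=\Z/(2),\qquad
\rk\Pic(\mc C)=\begin{cases}11+b&\text{if }g\ge3,\\10+b&\text{if }g=2.\end{cases}
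\end{equation}
The fiber $\gamma^{-1}(t)$ is isomorphic to $C_t$ unless $C_t$ is singular at a base point, which is a condition of codimension two on $t$.

The next proposition is needed only in Section \ref{betti}.

\begin{prop}\label{codim one}
The general member of a prime divisor $W\subset|C|$ is of one of the following types:
\begin{enumerate}
\item[(a)] an integral curve with at most one singular point, which is a node or an ordinary cusp;
\item[(b)] a union of two smooth connected curves meeting transversally in one point;
\item[(c)] a union of two smooth connected curves meeting transversally in two points.
\end{enumerate}
In types \textup{(b)} and \textup{(c)} the two curves have different classes in $\NS(T)$. The number of divisors of type \textup{(b)} equals the number $b$ of base points.
\end{prop}
\begin{proof}
Suppose first that the general member is integral, of geometric genus $\tilde g$. Over a smooth dense open subset of $W$, the normalizations $\varphi_t\colon D_t\to C_t\subset T$ form a smooth family. A tangent vector $v$ to $W$ at $t$ gives a section of $\varphi_t^*\mc T_T/\mc T_{D_t}$. Wedging with $d\varphi_t$ turns it into a section of $\omega_{D_t}\otimes\varphi_t^*\omega_T^{-1}$. Over the smooth points of $C_t$ this section is the normal vector field $v\in H^0(C_t,\mc O_{C_t}(C))$, so it vanishes only if $v=0$. By Lemma \ref{split} and Riemann--Roch,
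\[
g-2=\dim W\le h^0(D_t,\omega_{D_t}\otimes\varphi_t^*\omega_T^{-1})=\tilde g-1.
\]
Thus $g-\tilde g\le1$, which is type (a).

Otherwise $W=|A|+|A'|$ for non-zero effective divisors $A$ and $A'$. Indeed, the non-integral members form a countable union of such sets, each of them irreducible, closed and different from $|C|$. The addition map is finite, so $\dim|A|+\dim|A'|=g-2$. Put $h=\dim|A|-A^2/2$ and $h'=\dim|A'|-A'^2/2$, ordered so that $h\ge h'\ge0$. Then
\[
A\cdot A'=1+h+h'.
\]
If $h>0$, then $A\equiv ke$ with $k\ge2h$, and similarly for $A'$. So $h'>0$ would give $A\cdot A'\ge4hh'>1+h+h'$. Hence $h'=0$, and there are two cases.

If $h=0$, then $A\cdot A'=1$. The two classes are primitive, so their general members are smooth and connected, and they are distinct because $\NS(T)$ is even. This is type (b).

If $h>0$, then $2h\le k\le A\cdot A'=1+h$. So $h=1$, $|A|=|2e|$ and $e\cdot A'=1$. Now $A'$ is primitive and $|A|$ is base point free, so this is type (c).

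It remains to count the divisors of type (b). If there is one, the Hodge index theorem gives $A^2A'^2\le1$. So one of the two curves is a primitive elliptic curve $e$, with $C\cdot e=1$, and $b=2$. Conversely, suppose that $b=2$ and fix $e$ with $C\cdot e=1$. Since $h^0(\mc O_e(C))=1$, the members containing $e$ form a hyperplane. It is of type (b), because $e\cdot(C-e)=1$, and its general member does not contain $e'$. Likewise $e'$ gives a second such hyperplane. There are no further divisors of type (b): any curve of that type has a component orthogonal to $e$, and this component, being primitive, is $e$ or $e'$ by the Hodge index theorem.
\end{proof}

\section{Smoothness and first properties of $N$}

\begin{prop}\label{smooth}
The variety $N$ is smooth and projective of dimension $2g-1$, and there is a universal sheaf $\mc F$ on $N\times T$.
\end{prop}
\begin{proof}
Every point of the projective moduli space is a stable sheaf $F$. The sheaf $F\otimes\omega_T$ is stable of the same slope, and it is not isomorphic to $F$ by Lemma \ref{split}, since $m$ is odd. Hence $\Ext^2(F,F)=\Hom(F,F\otimes\omega_T)^\vee=0$. So the moduli space is smooth of dimension $1-\chi(F,F)=1+C^2$, and $N$ is a connected component of it. By \eqref{gcd}, the integers $\chi(F\otimes M)=\chi+M\cdot C$, for $M\in\Pic(T)$, have no common factor. This implies the existence of a universal sheaf \cite[Thm.~4.6.5]{HL}.
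\end{proof}

\subsection{The support morphism}
Let $\nu\colon N\to|C|$ be the support morphism. Over $U$ it is the smooth fibration $N_U=\Pic^d(\mc C_U/U)\to U$. A line bundle on a curve extends to nearby curves, so \S\ref{sheaves} shows that the fiber $N_t$ is all of $\overline J(C_t)$ whenever $C_t$ is reduced. Non-reduced curves enter only in part (3) of the Theorem, through the following hypothesis of \cite{Sac}.

\begin{assumption}\label{assumption}
The sheaves with non-reduced Fitting support form a subset of codimension at least two in $N$.
\end{assumption}

\begin{rem}\label{yuan}
For $g=2$ this subset is empty by Proposition \ref{codim one}. Yoshioka \cite{Yos} verified the assumption for primitive $C$. In general it follows from \cite[Cor.~1.3]{Yua}: if the canonical class of a surface has non-positive degree on every component of a curve $\Gamma$, then the stack of semistable sheaves with Fitting support $\Gamma$ and fixed Euler characteristic has dimension at most $p_a(\Gamma)-1$. Indeed, all fibers of $\nu$ then have dimension at most $g$, and non-reduced curves have codimension at least two by Proposition \ref{codim one}.
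\end{rem}

\subsection{Abel maps}
Let $\mc C_U^k$ be the $k$-fold fiber product of $\mc C_U$ over $U$. Let $n_1,\dots,n_k$ be non-zero integers with $\sum n_i\equiv d\pmod m$; such integers exist for every $k\ge1$. Choose $M\in\Pic(T)$ with $M\cdot C=d-\sum n_i$. We obtain a morphism over $U$,
\begin{equation}\label{abel}
a\colon\mc C_U^k\longrightarrow N_U,\qquad (t;x_1,\dots,x_k)\longmapsto M|_{C_t}(n_1x_1+\dots+n_kx_k).
\end{equation}
For $k=1$ and $n_1=n$ we denote it by $a_n$. Under the canonical identification $H_1(N_t,\Z)=H_1(C_t,\Z)$, the map $a_n\colon C_t\to N_t$ induces multiplication by $n$.

\section{The fundamental group}

Let $q\colon N\times T\to N$ be the projection, and consider the determinant line bundle
\[
\lambda=\det Rq_*(\mc F\otimes\omega_T)\otimes(\det Rq_*\mc F)^{-1}.
\]
In this section we prove part (2) of the Theorem and show that $\lambda$ defines the universal cover of $N$.

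\begin{thm}\label{pi1}
We have $\pi_1(N)\cong\Z/(2)$. The only line bundles on $N$ with $c_1=0$ in $H^2(N,\Q)$ are $\mc O_N$ and $\lambda$, and $\lambda$ is non-trivial on $N_t$ for every $t\in U$.
\end{thm}
\begin{proof}
Fix $t\in U$, put $V=H_1(C_t,\Z)=\pi_1(N_t)$, and let $j\colon V\to\pi_1(N)$ be induced by the inclusion. By Lemma \ref{split}, the line bundle $\eta=\omega_T|_{C_t}$ is non-trivial. So $\pi_1(C_t)\to\pi_1(\mc C)=\Z/(2)$ is onto. Let $R\subset V$ be the corresponding subgroup of index two.

As a rational map from the smooth variety $\mc C$ to the projective variety $N$, each $a_n$ is defined outside a subset of codimension at least two. Removing such a subset does not change the fundamental group. Therefore
\begin{equation}\label{factor}
(a_n)_*\colon\pi_1(\mc C_U)\to\pi_1(N)\quad\text{factors through }\pi_1(\mc C).
\end{equation}

\emph{Step 1: $j$ is surjective.} The map $\pi_1(N_U)\to\pi_1(N)$ is onto, because $N$ is smooth. The map $\pi_1(\mc C_U)\to\pi_1(U)$ is onto, because the curves are connected. By the homotopy sequence of $N_U\to U$, the group $\pi_1(N)$ is thus generated by $j(V)$ and $(a_n)_*\pi_1(\mc C_U)$. By \eqref{factor}, the latter equals $(a_n)_*\pi_1(C_t)$, which lies in $j(V)$.

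\emph{Step 2: $j(R)=0$.} By \eqref{factor}, $j(nR)=0$ for every non-zero $n\equiv d\pmod m$. These integers have no common factor, by \eqref{gcd}. So $\pi_1(N)$ is a quotient of $V/R=\Z/(2)$.

\emph{Step 3: $\lambda$ is non-trivial on $N_t$.} Fix $L\in\Pic^{d-1}(C_t)$ and pull back along $C_t\to N_t$, $x\mapsto L(x)$. The sheaf $\mc F$ becomes the family $\mathrm{pr}_2^*L(\Delta)$ on $C_t\times C_t$, where $\Delta$ is the diagonal, up to a twist by a line bundle from the first factor. This twist does not affect $\lambda$, because $L(x)$ and $L(x)\otimes\eta$ have the same Euler characteristic. The sequence
\[
0\to\mathrm{pr}_2^*L\to\mathrm{pr}_2^*L(\Delta)\to\Delta_*(L\otimes\omega_{C_t}^{-1})\to0
\]
shows that the determinant of cohomology of this family is $L\otimes\omega_{C_t}^{-1}$. The same holds with $L\otimes\eta$ in place of $L$. So $\lambda$ pulls back to $\eta$, which is non-trivial.

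To conclude, note that $H^1(N,\mc O_N)=0$ since $\pi_1(N)$ is finite. Hence the line bundles with $c_1=0$ in $H^2(N,\Q)$ inject into the torsion subgroup of $H^2(N,\Z)$, which has the same order as $\pi_1(N)$. Since $\ch(\omega_T)=1$, Grothendieck--Riemann--Roch shows that $\lambda$ is one of these line bundles. By Steps 2 and 3, the order is exactly two.
\end{proof}

\section{The canonical bundle and holomorphic forms}

This section completes the proof of part (1) of the Theorem.

\begin{thm}\label{canonical}
The canonical bundle of $N$ is trivial.
\end{thm}
\begin{proof}
The complex $Rq_*R\mc Hom(\mc F,\mc F)$ has cohomology $\mc O_N$ in degree $0$ and $\mc T_N$ in degree $1$, and no other. By Grothendieck--Riemann--Roch (compare \cite[\S8.3]{HL}), the rational class $c_1(\omega_N)$ is the push-forward of the component in $H^6(N\times T,\Q)$ of
\[
\ch(\mc F)^\vee\ch(\mc F)\td(T).
\]
Here $\vee$ is the ring involution acting by $(-1)^k$ on $H^{2k}$. The product is $\vee$-invariant, so that component vanishes. Moreover $\omega_N|_{N_t}\cong\omega_{N_t}$ is trivial for $t\in U$. Theorem \ref{pi1} now gives $\omega_N\cong\mc O_N$.
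\end{proof}

\begin{thm}\label{forms}
We have $h^{p,0}(N)=0$ for $0<p<2g-1$.
\end{thm}
\begin{proof}
By Hodge symmetry, Serre duality and Theorem \ref{canonical}, $h^{p,0}(N)=h^{2g-1-p,0}(N)$. So we may assume $1\le p\le g-1$. Let $\sigma\in H^0(N,\Omega^p_N)$, and take an Abel map \eqref{abel} with $k=g-1$.

The projection $\mc C_U^{g-1}\to T^{g-1}$ is birational. Indeed, $g-1$ general points lie on exactly one member of $|C|\cong\P^{g-1}$. That member is smooth, because the tuples lying on a singular member form a set of dimension at most $(g-2)+(g-1)<\dim T^{g-1}$. Thus $a$ is a rational map $T^{g-1}\dashrightarrow N$, and $a^*\sigma$ extends to a holomorphic $p$-form on $T^{g-1}$. Since $h^{1,0}(T)=h^{2,0}(T)=0$, the K\"unneth formula gives $a^*\sigma=0$.

On the other hand, for $t\in U$ and $0\le r\le g-1$, the pull-back
\[
a_t^*\colon H^0(N_t,\Omega^r_{N_t})=\textstyle\bigwedge^rH^0(C_t,\omega_{C_t})\longrightarrow H^0(C_t^{g-1},\Omega^r)
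\]
is injective. Its K\"unneth component in $H^0(C_t,\omega_{C_t})^{\otimes r}$, taken on the first $r$ factors, is $n_1\cdots n_r$ times antisymmetrization.

Suppose that $\sigma\neq0$. Let $i$ be the largest integer such that $\sigma|_{N_U}$ is a section of $\nu^*\Omega_U^i\wedge\Omega_{N_U}^{p-i}$. Its image in the graded piece $\nu^*\Omega^i_U\otimes\Omega^{p-i}_{N_U/U}$ is non-zero. For some $t\in U$ this image restricts to a non-zero element
\[
\sigma_t\in\Omega^i_U|_t\otimes H^0(N_t,\Omega^{p-i}_{N_t}).
\]
As $a$ is a morphism over $U$, the corresponding term of $a^*\sigma$ is $(1\otimes a_t^*)\sigma_t\neq0$. This is a contradiction.
\end{proof}

\begin{rem}
The universal cover of $N$ has the same numbers $h^{p,0}$, so it is an irreducible Calabi--Yau manifold. To see this we need $H^0(N,\Omega_N^p\otimes\lambda)=0$. On a smooth fiber $N_t$, the bundle $\Omega_N^p$ is an iterated extension of trivial bundles, while $\lambda$ is a non-trivial torsion line bundle and has no sections.
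\end{rem}

\section{The second Betti number}\label{betti}

We now prove parts (3) and (4) of the Theorem.

\begin{thm}\label{b2}
If $g=2$, then $b_2(N)=10$. If $g\ge3$ and Assumption \ref{assumption} holds, then $b_2(N)=11$.
\end{thm}

By Theorem \ref{forms}, $H^1(N,\mc O_N)=H^2(N,\mc O_N)=0$, so $b_2(N)=\rk\Pic(N)$. We compare this rank with that of $\Pic(\mc C)$, using the following proposition, whose proof comes afterwards.

\begin{prop}\label{rank one}
For $t\in U$, the image of $\Pic(N)\to H^2(N_t,\Z)$ has rank one.
\end{prop}

\begin{proof}[Proof of Theorem \ref{b2}]
Let $K$ be the function field of $|C|$, let $Z$ be either $N$ or $\mc C$, and let $Z_K$ be its generic fiber.

Every prime divisor of $Z$ that does not dominate $|C|$ maps onto a divisor of $|C|$. For $\mc C$ this holds because all fibers are curves. For $N$, the general point of a prime divisor has reduced support, by Assumption \ref{assumption} or, if $g=2$, by Proposition \ref{codim one}; and the fibers over reduced curves have dimension $g$.

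The restriction $\Pic(Z)\to\Pic(Z_K)$ is onto, and its kernel is the group of vertical divisors modulo the divisors of elements of $K^*$. Since $\Pic(|C|)=\Z$, we obtain the Shioda--Tate formula
\begin{equation}\label{ST}
\rk\Pic(Z)=\rk\Pic(Z_K)+1+\sum_W\bigl(n_W(Z)-1\bigr).
\end{equation}
Here $W$ runs over the prime divisors of $|C|$, and $n_W(Z)$ is the number of prime divisors of $Z$ over $W$.

We claim that $\rk\Pic(N_K)=\rk\Pic(\mc C_K)$. Let $\Pic^0(Z_K)$ be the subgroup of classes that are algebraically trivial over $\overline K$. The quotient $\Pic(Z_K)/\Pic^0(Z_K)$ has rank one: for the curve $\mc C_K$ this is clear, and for $N_K$ it is Proposition \ref{rank one}. The group $\Pic^0(Z_K)$ embeds in the group of $K$-points of the Picard variety of $Z_K$, and the cokernel is torsion because it embeds in the Brauer group of $K$. Finally, $a_n^*$ is a $K$-isogeny between the two Picard varieties, since $a_n$ induces multiplication by $n\ne0$ on $H_1$. This proves the claim.

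By Proposition \ref{codim one} and Lemma \ref{components}, the pair $(n_W(N),n_W(\mc C))$ equals $(1,1)$ in type (a), $(1,2)$ in type (b), and $(2,2)$ in type (c). Monodromy along $W$ does not permute the components in either family, because the two curves have different classes in $\NS(T)$. There are exactly $b$ divisors of type (b), so \eqref{ST} gives
\[
\rk\Pic(N)=\rk\Pic(\mc C)-b.
\]
We conclude by \eqref{univ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank one}]
The statement does not depend on $t\in U$, so we may take $t$ on a general line $\ell\subset|C|$. The surface $Y=\gamma^{-1}(\ell)$ is smooth by Bertini's theorem and birational to $T$. The fibration $Y\to\ell$ has a section, given by a base point of the pencil, and its fibers are of the types listed in Proposition \ref{codim one}.

Let $Y^\circ\to\C$ be obtained by removing a smooth fiber other than $C_t$. Then $H_1(Y^\circ,\Z)=H_1(Y,\Z)=\Z/(2)$, because a small loop around the removed fiber can be contracted inside the section over $\C$. Join $t$ to the critical values by simple paths in $\C$ meeting only at $t$. For the $i$-th path, let $\tau_i$ be the monodromy operator on $V=H_1(C_t,\Z)$, and let $\Lambda_i\subset V$ be the group generated by the vanishing cycles. By Picard--Lefschetz theory \cite[\S\S1--2]{AGV}, $Y^\circ$ has the homotopy type of $C_t$ with $2$-cells attached along the vanishing cycles. Hence
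\begin{equation}\label{index}
\textstyle\sum_i\Lambda_i\ \text{ has index two in }V.
\end{equation}

Each $\Lambda_i\otimes\Q$ is the image of $\tau_i-1$ on $V\otimes\Q$. Moreover, it either has dimension at most one or is a plane on which the intersection form $\langle\ ,\ \rangle$ is non-degenerate. For a nodal fiber, this follows from the Picard--Lefschetz formula: there is one vanishing cycle in types (a) and (b), and there are two, homologous up to sign, in type (c). For a cuspidal fiber, the Milnor fiber is a torus with one hole. So $\Lambda_i$ is unimodular of rank two, and $\tau_i$ is the identity on $\Lambda_i^\perp$, while its eigenvalues on $\Lambda_i$ are the primitive sixth roots of unity.

Now let $\xi\in H^2(N_t,\Z)$ be the class of a line bundle on $N$. It is a monodromy invariant alternating form on $V=H_1(N_t,\Z)$, of type $(1,1)$. Write $\xi(x,y)=\langle ux,y\rangle$. Then $u$ is an endomorphism of the Jacobian of $C_t$. It commutes with each $\tau_i$ and satisfies
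\[
\langle ux,x\rangle=0,\qquad\langle ux,y\rangle=\langle x,uy\rangle.
\]
So $u$ preserves each $\Lambda_i\otimes\Q$. It acts there as a scalar: on a non-degenerate plane, the first identity makes every non-zero vector an eigenvector. By \eqref{index}, $V\otimes\Q$ is the direct sum of the eigenspaces of $u$, and these are mutually orthogonal by the second identity.

Let $V'\neq0$ be the intersection of $V$ with one eigenspace, and let $V''\subset V$ be its orthogonal complement. Every $\Lambda_i$ lies in $V'$ or in $V''$, so $V'\oplus V''$ has index at most two in $V$. Since $V$ is unimodular and $V'$ is primitive, this index equals the determinant of the alternating form $\langle\ ,\ \rangle$ on $V'$, which is a square. Hence $V=V'\oplus V''$.

This splits the Jacobian of $C_t$ as a product of principally polarized abelian varieties. Its theta divisor is irreducible, so $V''=0$. Thus $\xi$ is a multiple of $\langle\ ,\ \rangle$. An ample line bundle on $N$ gives a non-zero multiple, so the rank is one.
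\end{proof}

\subsection{The genus two case}
Let $g=2$. By Theorems \ref{canonical}, \ref{forms} and \ref{b2}, the threefold $N$ has $h^{3,0}=1$, $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=10$. So $\chi_{\mathrm{top}}(N)=2(10-h^{2,1})$, and the next lemma completes the proof of the Theorem.

\begin{lemma}
If $g=2$, then $\chi_{\mathrm{top}}(N)=0$.
\end{lemma}
\begin{proof}
Every $C_t$ is reduced, by Proposition \ref{codim one}. The connected group of line bundles of multidegree zero on $C_t$ acts on the projective variety $N_t$, and it contains $\omega_T|_{C_t}$. So the map $F\mapsto F\otimes\omega_T$ of $N_t$ is homotopic to the identity. It has no fixed point, by Lemma \ref{split}. The Lefschetz fixed point theorem gives $\chi_{\mathrm{top}}(N_t)=0$ for every $t\in|C|$, and hence $\chi_{\mathrm{top}}(N)=0$.
\end{proof}

\begin{thebibliography}{CDGK}

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

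\bibitem[Bea]{Bea} A. Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. 97 (1999), 99--108.

\bibitem[Bec]{Bec} T. Beckmann, \emph{Birational geometry of moduli spaces of stable objects on Enriques surfaces}, arXiv:1810.02165.

\bibitem[CDGK]{CDGK} C. Ciliberto, T. Dedieu, C. Galati and A.~L. Knutsen, \emph{A note on Severi varieties of nodal curves on Enriques surfaces}, arXiv:1811.06435.

\bibitem[CD]{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Progress in Mathematics 76, Birkh\"auser, 1989.

\bibitem[DS]{DS} T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, arXiv:1410.4221.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kim]{Kim} H. Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. 150 (1998), 85--94.

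\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1406.2299.

\bibitem[PSSZ]{PSSZ} W. Pi, J. Shen, F. Si and F. Zhang, \emph{Cohomological stabilization, perverse filtrations, and refined BPS invariants for del Pezzo surfaces}, arXiv:2406.10004.

\bibitem[Pis]{Pis} A. Piskunov, \emph{Topology and geometry of moduli spaces of semistable sheaves on bielliptic surfaces}, arXiv:2607.18918.

\bibitem[Sac]{Sac} G. Sacc\`a, \emph{Relative compactified Jacobians of linear systems on Enriques surfaces}, Trans. Amer. Math. Soc. 371 (2019), 7791--7843; arXiv:1210.7519.

\bibitem[Yos]{Yos} K. Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, arXiv:1602.06914.

\bibitem[Yua]{Yua} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. 66 (2023); arXiv:2111.10071.

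\end{thebibliography}

\end{document}
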